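\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\Cov}{\mathop{\mathrm{Cov}}\nolimits}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On Sums of Subpermanents of Doubly Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma_k$ be the sum of all subpermanents of order $k$ of an $n\times n$ doubly stochastic matrix. We prove a conjecture of Kopotun by showing that, for $n\ge 6k-12$, $\sigma_k$ is convex on every segment which starts at the uniform matrix. We show that the threshold for convexity on the whole Birkhoff polytope is $n=(1+o(1))(k^4/2)^{1/3}$.

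The Holens--\DJ okovi\'c inequality for $\sigma_k/\sigma_{k-1}$ was known to be true for $k\le 4$ and false in general. We prove it for $k\le n/6+2$, and for $k\le 0.64n$ when $n$ is large. We show that it fails for every $k$ between $0.97n$ and $n-O(1)$.
\\[\baselineskip]
2020 Mathematics Subject Classification: 15A15, 15B51, 05C70, 82B20.
\\[\baselineskip]
Keywords and phrases: subpermanents, doubly stochastic matrices, matchings in regular bipartite graphs, monomer-dimer model.
\end{abstract}

\section{Introduction}

Let $\Omega_n$ be the polytope of $n\times n$ doubly stochastic matrices, and let $J_n\in\Omega_n$ be the matrix with all entries $\frac1n$. For a real $n\times n$ matrix $A$ and $1\le k\le n$ denote by $\sigma_k(A)$ the sum of the permanents of all $k\times k$ submatrices of $A$, and let $\sigma_0(A)=1$. If $rA$ is the biadjacency matrix of an $r$-regular bipartite multigraph, then $r^k\sigma_k(A)$ counts its $k$-matchings. The minimum of $\sigma_k$ on $\Omega_n$ is
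\[
\sigma_k(J_n)=\binom nk^2\frac{k!}{n^k}.
\]
This is due to Egorychev \cite{Ego} and Falikman \cite{Fal} for $k=n$, and to Friedland \cite{Fri} in general. We study two finer questions on the growth of $\sigma_k$ away from $J_n$. Throughout, $2\le k\le n$.

The first question is convexity. Kopotun \cite{Ko2} conjectured that for every $k$ there is an $n_k$ such that
\begin{equation}\label{kop}
\sigma_k((1-t)J_n+tA)\le(1-t)\sigma_k(J_n)+t\sigma_k(A),\qquad A\in\Omega_n,\ t\in[0,1],
\end{equation}
for all $n\ge n_k$. He verified this for $k=3,4$. We prove the conjecture for all $k$: the left-hand side of (\ref{kop}) is convex in $t$ whenever $n\ge 6k-12$.

For larger $n$ the function $\sigma_k$ is convex on all of $\Omega_n$, but here a linear bound is not enough. Let $\nu_k$ be the least integer such that $\sigma_k$ is convex on $\Omega_n$ for every $n\ge\nu_k$. We show that
\begin{equation}\label{nu}
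\nu_k=(1+o(1))\Big(\frac{k^4}{2}\Big)^{1/3}\qquad\text{as } k\to\infty.
\end{equation}

The second question is monotonicity. Holens \cite{Hol} and \DJ okovi\'c \cite{Dok} conjectured the following inequality, which we call HD:
\begin{equation}\label{hd}
kn\,\sigma_k(A)\ge(n-k+1)^2\sigma_{k-1}(A),\qquad A\in\Omega_n.
\end{equation}
It says that $\sigma_k/\sigma_{k-1}$ is minimal at $J_n$, and it is one of the conjectures in Minc's catalogue, see \cite{CW}. Since $\sum_{u,v}a_{uv}\,\partial\sigma_k/\partial a_{uv}=k\sigma_k$ and $\sum_{u,v}\partial\sigma_k/\partial a_{uv}=(n-k+1)^2\sigma_{k-1}$, we have
\begin{equation}\label{deriv}
\frac{d}{dt}\sigma_k((1-t)J_n+tA)\Big|_{t=1}=k\sigma_k(A)-\frac{(n-k+1)^2}{n}\sigma_{k-1}(A).
\end{equation}
So HD holds on $\Omega_n$ if and only if $\sigma_k$ is nondecreasing on every segment which starts at $J_n$.

HD is true for $k\le3$ \cite{Dok}, for $k=4$ and $n\ge5$ \cite{Ko1}, and, by a recent computer proof, for $k=n=4$ \cite{HLZ}. Wanless \cite{Wan} showed that it is false in general, because regular bipartite graphs can have too many near perfect matchings. For simple $r$-regular bipartite graphs he proved it when $r\le2$, $r\ge n-2$, $k\le 5$ or $k\le \frac nr+1$. There remains the question of the values of $k$ for which HD holds on all of $\Omega_n$. To our knowledge no such value $k\ge5$ was known. We show that there are absolute constants $n_0$ and $K$ such that
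\begin{align}
&\text{HD holds if } k\le \tfrac n6+2,\label{r1}\\
&\text{HD holds if } k\le 0.64n \text{ and } n\ge n_0,\label{r2}\\
&\text{HD fails for some } A\in\Omega_n \text{ if } 0.97n\le k\le n-K.\label{r3}
\end{align}
For matrices with small entries, and hence for simple regular bipartite graphs of large degree, $0.64$ can be replaced by any number less than $1$. We do not decide HD for $0.64n<k<0.97n$, and we do not compute $n_0$ and $K$.

The proofs treat $\sigma_k(A)$ as the partition function of a random matching. They rely on stable polynomials \cite{COSW,Gar} and on the theory of Heilmann and Lieb \cite{HL}. The idea of comparing individual coefficients through the expected size of a random matching is taken from \cite{Csi,DJPR}. As HD is an equality at $J_n$, we have to control this expectation up to an additive error $o(1)$.

The paper is organized as follows. In \S2 we express the second derivatives of $\sigma_k$ by a random matching of size $k-2$. In \S3 we prove Kopotun's conjecture and (\ref{r1}). In \S4 we prove (\ref{nu}). In \S5 we give the estimates for the monomer-dimer measure which we use in \S6 to prove (\ref{r2}). In \S7 we construct the matrices for (\ref{r3}).

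\section{Random matchings of a fixed size}

We view $A\in\Omega_n$ as a weighted bipartite graph on $V=R\cup C$, where $R$ is the set of rows and $C$ is the set of columns. Its symmetric $2n\times 2n$ adjacency matrix is $\hat A=[a_{uv}]$. The weight $w(M)$ of a set of edges is the product of their weights. Thus $\sigma_j(A)$ is the total weight of the $j$-matchings, and it is positive for $j\le n$.

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the Frobenius norm of a matrix. Let $\mathcal X_n$ be the space of real $n\times n$ matrices with zero row and column sums. We always put $B:=A-J_n\in\mathcal X_n$. Since $B=A(I_n-J_n)$, the operator norm of $B$ is at most $1$.

Let $\E_j$ denote the expectation for a random $j$-matching $M$, chosen with probability $w(M)/\sigma_j(A)$. Let $\eta_v$ be the indicator that $M$ covers $v$, and let $\xi_v=1-\eta_v$. The restrictions of $\eta$ to $R$ and $C$ are $\eta_R$ and $\eta_C$, and similarly for $\xi$. Put
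\[
q_v^{(j)}=\E_j\eta_v,\qquad \delta_R^{(j)}=\E_j\eta_R-\tfrac jn\one,\qquad \delta_C^{(j)}=\E_j\eta_C-\tfrac jn\one,\qquad \rho_j=\frac{\sigma_{j-1}(A)}{\sigma_j(A)}.
\]
The vectors $\delta_R^{(j)}$ and $\delta_C^{(j)}$ are orthogonal to $\one$.

\begin{lemma}\label{marg}
Let $1\le j\le\frac n2$ and $v\in V$. Then
\begin{gather}
q_v^{(j)}=\rho_j\,\E_{j-1}\big[\xi_v(\hat A\xi)_v\big],\label{rec}\\
\frac{j}{n-j+1}\le\rho_j\le\frac{j}{n-2j+2},\qquad q_v^{(j)}\le\frac{j}{n-j+1}.\label{bds}
\end{gather}
\end{lemma}

\begin{proof}
Deleting the edge which covers $v$ gives (\ref{rec}). Summing over $v\in R$ we get $j=\rho_j\E_{j-1}[\xi_R^\top A\xi_C]$. Here $\xi_R^\top A\xi_C$ is the sum of the weights of the edges disjoint from a $(j-1)$-matching, so it lies between $n-2j+2$ and $n-j+1$. This gives the bounds on $\rho_j$.

Choose a random $j$-matching $M$ and then a uniform edge $e\in M$. Given $M\setminus\{e\}$, the edge $e$ is distributed among the edges disjoint from $M\setminus\{e\}$ in proportion to their weights. With $q=q_v^{(j)}$ it follows that
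\[
\frac qj=\Pb(v\in e)\le\frac{\Pb(M\setminus\{e\}\text{ does not cover }v)}{n-2j+2}=\frac{1-q(j-1)/j}{n-2j+2}.
\]
Solving for $q$ gives the last inequality.
\end{proof}

A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. We use two known facts. The multiaffine part of a homogeneous stable polynomial is stable or zero \cite{COSW}. A homogeneous stable polynomial with nonnegative coefficients is log-concave on the positive orthant \cite{Gar}. The next lemma is a standard consequence.

\begin{lemma}\label{stab}
For every real vector $x$,
\[
\Var_j(x^\top\eta_C)\le\sum_{v\in C}q_v^{(j)}x_v^2 .
\]
For every $S\subseteq C$, the variable $\sum_{v\in S}\eta_v$ is distributed as a sum of independent Bernoulli variables. The same holds for $R$.
\end{lemma}

\begin{proof}
The elementary symmetric polynomial $e_j$ is stable, and hence so is $e_j(Ay)$. Its multiaffine part is $\sigma_j(A)g(y)$, where $g(y)=\E_j\prod_{v\in C}y_v^{\eta_v}$. So $g$ is stable and log-concave. The Hessian of $\log g$ at $\one$ is the covariance matrix of $\eta_C$ minus $\mathrm{diag}(q_v^{(j)})$, which gives the inequality. Setting $y_v=t$ on $S$ and $y_v=1$ elsewhere gives a real-rooted polynomial in $t$, which gives the second claim.
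\end{proof}

Lemmas \ref{marg} and \ref{stab}, applied to each row of $X\in\mathcal X_n$, yield
\begin{equation}\label{second}
\E_j\|X\eta_C\|^2\le\frac{j}{n-j+1}\|X\|^2+\|X\delta_C^{(j)}\|^2,\qquad 0\le j\le\tfrac n2 .
\end{equation}
The analogous bound holds for $X^\top\eta_R$.

\begin{lemma}\label{hess}
Let $j=k-2\le\frac n2$ and $X\in\mathcal X_n$. Then
$\frac{d^2}{dt^2}\sigma_k(A+tX)|_{t=0}=\sigma_j(A)Q_A(X)$, where
\begin{equation}\label{Q}
Q_A(X)=\E_j\Big[\sum_{u\in R,\,v\in C}\xi_u\xi_vx_{uv}^2-\sum_{u\in R}\xi_u(X\eta_C)_u^2-\sum_{v\in C}\xi_v(X^\top\eta_R)_v^2+(\eta_R^\top X\eta_C)^2\Big].
\end{equation}
Furthermore,
\begin{equation}\label{Qlow}
Q_A(X)\ge\Big(1-\frac{4j}{n-j+1}\Big)\|X\|^2-\|X\delta_C^{(j)}\|^2-\|X^\top\delta_R^{(j)}\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The second derivative equals $\sum_{|M|=j}2w(M)\sigma_2(X_M)$, where $X_M$ is the submatrix of $X$ on the rows and columns not covered by $M$. For any matrix $Y$, inclusion-exclusion gives
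\begin{equation}\label{sig2}
2\sigma_2(Y)=\|Y\|^2-\|Y\one\|^2-\|Y^\top\one\|^2+(\one^\top Y\one)^2 .
\end{equation}
As $X\xi_C=-X\eta_C$ and $X^\top\xi_R=-X^\top\eta_R$, we obtain (\ref{Q}). For (\ref{Qlow}), use $\xi_u\xi_v\ge1-\eta_u-\eta_v$ and (\ref{bds}) in the first sum, use (\ref{second}) in the next two, and discard the last term.
\end{proof}

\section{Convexity on segments from $J_n$}

\begin{lemma}\label{delta}
If $0\le j\le\frac n6$, then $\|\delta_R^{(j)}\|$ and $\|\delta_C^{(j)}\|$ are at most $\frac15\|B\|$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ both vectors vanish. Let $j\ge1$. For a $(j-1)$-matching we have $A\xi_C=(1-\frac{j-1}n)\one-B\eta_C$. Hence (\ref{rec}) reads
\[
q_u^{(j)}=\rho_j\Big(1-\frac{j-1}{n}\Big)\big(1-q_u^{(j-1)}\big)-\rho_j\E_{j-1}\big[\xi_u(B\eta_C)_u\big],\qquad u\in R .
\]
Project this equality on the orthogonal complement of $\one$. By (\ref{bds}), $\rho_j\le\frac14$. By (\ref{second}) and the induction hypothesis, $\E_{j-1}\|B\eta_C\|^2\le(\frac15+\frac1{25})\|B\|^2$. Therefore
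\[
\|\delta_R^{(j)}\|\le\frac14\|\delta_R^{(j-1)}\|+\frac14\big(\E_{j-1}\|B\eta_C\|^2\big)^{1/2}\le\frac{1+\sqrt6}{20}\|B\|\le\frac15\|B\|.
\]
The columns are treated in the same way.
\end{proof}

\begin{theo}\label{ray}
Let $n\ge6k-12$, $A\in\Omega_n$ and $A_t=(1-t)J_n+tA$. Then
\begin{equation}\label{rayineq}
\frac{d^2}{dt^2}\sigma_k(A_t)\ge\frac3{25}\,\sigma_{k-2}(A_t)\,\|A-J_n\|^2,\qquad t\in[0,1].
\end{equation}
In particular, (\ref{kop}) holds.
\end{theo}

\begin{proof}
We have $j=k-2\le\frac n6$. Since $B$ has operator norm at most $1$, (\ref{Qlow}) and Lemma \ref{delta} give
\[
Q_A(B)\ge\Big(1-\frac45-\frac2{25}\Big)\|B\|^2=\frac3{25}\|B\|^2 .
\]
Apply this to $A_t$, for which $A_t-J_n=tB$, and divide by $t^2$. This proves (\ref{rayineq}) for $t>0$. The case $t=0$ follows by continuity.
\end{proof}

\begin{corol}\label{hdsmall}
If $k\le\frac n6+2$, then HD holds, with equality only for $A=J_n$.
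\end{corol}

\begin{proof}
All first partial derivatives of $\sigma_k$ agree at $J_n$, so $\sigma_k(A_t)$ has derivative $0$ at $t=0$. If $A\ne J_n$, its derivative at $t=1$ is positive by (\ref{rayineq}). Now use (\ref{deriv}).
\end{proof}

\section{Sharp threshold for convexity on $\Omega_n$}

For a general direction $X$ the bound (\ref{Qlow}) requires $\|\delta_R^{(j)}\|^2+\|\delta_C^{(j)}\|^2<1$. So we need the second order term of $q_v^{(j)}$.

\begin{lemma}\label{expand}
Let $1\le j\le\frac n6$, $p=\frac jn$ and $r_v=\E_{j-1}[\eta_v(\hat A\eta)_v]$. Then, with absolute implied constants,
\begin{equation}\label{qexp}
q_v^{(j)}=p+O(p^2),\qquad q_v^{(j)}=c+p\,r_v+O(p^3),
\end{equation}
where $c$ does not depend on $v$. Hence
\begin{equation}\label{dsum}
\|\delta_R^{(j)}\|^2+\|\delta_C^{(j)}\|^2\le\tfrac12np^4(1+O(p)).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{rec}),
\[
q_v^{(j)}=\rho_j\big(1-q_v^{(j-1)}-(\hat Aq^{(j-1)})_v+r_v\big),\qquad 0\le r_v\le q_v^{(j-1)} .
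\]
By (\ref{bds}), $\rho_j=p+O(p^2)$ and $q_v^{(j-1)}=O(p)$. This gives the first estimate in (\ref{qexp}). The same estimate one level lower is $q_v^{(j-1)}=\frac{j-1}n+O(p^2)$, and substituting it gives the second. So all $q_v^{(j)}$ lie in an interval of length $\ell=p^2+O(p^3)$. The squared deviations of $n$ such numbers from their mean sum to at most $n\ell^2/4$, which proves (\ref{dsum}).
\end{proof}

\begin{theo}\label{threshold}
The number $\nu_k$ is finite for every $k$, and (\ref{nu}) holds.
\end{theo}

\begin{proof}
Let $j=k-2$ and $p=\frac jn\le\frac16$. By (\ref{Qlow}) and (\ref{dsum}),
\[
Q_A(X)\ge\Big(1-O(p)-\frac{j^4}{2n^3}(1+O(p))\Big)\|X\|^2
\]
for all $A\in\Omega_n$ and $X\in\mathcal X_n$. Hence $\nu_k$ is finite and $\nu_k\le(1+o(1))(k^4/2)^{1/3}$.

For the lower bound fix $\varepsilon\in(0,1)$. Let $k\to\infty$, and let $n=2h$ be even with $n\sim(1-\varepsilon)(k^4/2)^{1/3}$. Then $p\to0$ and
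\[
\frac{np^4}{4}\to\alpha:=\frac1{2(1-\varepsilon)^3}>\frac12 .
\]
Take $A=I_h\oplus J_h$. Let $\phi$ be the vector with $h$ entries $n^{-1/2}$ followed by $h$ entries $-n^{-1/2}$. Let $T$ be the number of edges of the random $j$-matching in the block $I_h$, and put
\[
D:=\phi^\top\eta_R=\phi^\top\eta_C=\frac{2T-j}{\sqrt n}.
\]
In the first block $r_v=q_v^{(j-1)}\sim p$. In the second block $r_v\le q_v^{(j-1)}j/h=O(p^2)$. So (\ref{qexp}) gives $\E_jD\sim\frac12\sqrt n\,p^2$ and $\E_jT\sim\frac j2$. By Lemma \ref{stab}, $T$ has variance at most $j$ and fourth central moment at most $3j^2+j$. Hence $D\to\sqrt\alpha$ in $L^4$, and $2T/j\to1$ in $L^2$.

Define
\[
X=\phi\phi^\top-X_0,\qquad X_0=\frac{2\alpha}{j}\big((I_h-J_h)\oplus0\big).
\]
Then $X\in\mathcal X_n$. Since $\|X_0\|=O(\sqrt n/j)\to0$, the first sum in (\ref{Q}) is at most $1+o(1)$. Next, $X\eta_C=D\phi-X_0\eta_C$, where $\|X_0\eta_C\|=O(j^{-1/2})$, and $\sum_{u\in R}\xi_u\phi_u^2=1-p$. So the expectation of the second sum tends to $\alpha$. The same holds for the third sum. Finally,
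\[
\eta_R^\top X\eta_C=D^2-\frac{2\alpha T}{j}\Big(1-\frac Th\Big)\to0\quad\text{in }L^2 .
\]
Thus $\limsup Q_A(X)\le1-2\alpha<0$. If $\sigma_k$ were convex on $\Omega_n$, its Hessian would be nonnegative on $\mathcal X_n$ at all points of the relative interior, and by continuity at $A$. So $\nu_k>n$ for large $k$.
\end{proof}

\section{The monomer-dimer measure}

\subsection{Correlations}

Let $\lambda>0$ and $Z_A(\lambda)=\sum_j\sigma_j(A)\lambda^j$. From now on $M$ is a matching of arbitrary size, chosen with probability $\lambda^{|M|}w(M)/Z_A(\lambda)$. Put $\mu_A=\E|M|$ and $m_v=\E\xi_v$, so that $\sum_{v\in V}m_v=2(n-\mu_A)$. For $S\subset V$ let $\psi(S)$ be the probability that no vertex of $S$ is covered. Let $m_v^S$ be the value of $m_v$ in the graph with $S$ deleted, that is, $m_v^S=\psi(S\cup\{v\})/\psi(S)$. Splitting according to the edge at $v$ gives
\begin{equation}\label{cav}
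\frac1{m_v^S}=1+\lambda\sum_{u\notin S\cup\{v\}}a_{vu}\,m_u^{S\cup\{v\}} .
\end{equation}
Hence $m_v^S\ge\frac1{1+\lambda}$. Inserting this in (\ref{cav}) with $S=\emptyset$ we get
\begin{equation}\label{mmax}
m_v\le\frac{1+\lambda}{1+2\lambda}.
\end{equation}
The identity in the next lemma is due to Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{paths}
For $u\ne v$,
\begin{equation}\label{cov}
\Cov(\xi_u,\xi_v)=\sum_P(-1)^{\ell(P)+1}\lambda^{\ell(P)}w(P)\,\psi(V(P))^2,
\end{equation}
where $P$ runs over the paths from $u$ to $v$, and $\ell(P)$ is the number of edges of $P$. Furthermore,
\begin{equation}\label{infl}
\sum_{v\ne u}|\Cov(\xi_u,\xi_v)|\le m_u(1-m_u),\qquad\sum_{v\notin S}|m_v^S-m_v|\le|S| .
\end{equation}
\end{lemma}

\begin{proof}
Let $M'$ be an independent copy of $M$. Then $\Cov(\xi_u,\xi_v)=\frac12\E(\xi_u-\xi'_u)(\xi_v-\xi'_v)$. The product vanishes unless $u$ and $v$ are ends of path components of $M\triangle M'$. If the two components differ, exchanging $M$ and $M'$ on the component of $u$ reverses the sign, so these terms cancel. A given path $P$ is a component with probability $2\lambda^{\ell(P)}w(P)\psi(V(P))^2$. This proves (\ref{cov}).

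Summed over all paths which start at $u$, these probabilities give $\Pb(\xi_u\ne\xi'_u)=2m_u(1-m_u)$. This proves the first inequality, for any weighted graph. As $m_v^{\{u\}}-m_v=\Cov(\xi_u,\xi_v)/m_u$, the second follows by deleting the vertices of $S$ one at a time.
\end{proof}

Define
\[
\kappa_u=\sum_va_{uv}\Cov(\xi_u,\xi_v).
\]
A path between a row and a column has odd length. So all terms of (\ref{cov}) which occur in $\kappa_u$ are nonnegative. Keeping only the paths of length $1$ for the lower bound, and using (\ref{infl}) for the upper bound, we get
\begin{equation}\label{kappa}
c_\lambda\sum_va_{uv}^2\le\kappa_u\le\max_va_{uv},\qquad c_\lambda:=\frac{\lambda}{(1+\lambda)^4}.
\end{equation}
The edge $uv$ belongs to $M$ with probability $\lambda a_{uv}\E\xi_u\xi_v$. Therefore
\begin{equation}\label{dyson}
1-m_u=\lambda m_u\sum_va_{uv}m_v+\lambda\kappa_u .
\end{equation}
The next lemma compares (\ref{dyson}) with a constant solution.

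\begin{lemma}\label{comp}
Let $y>0$ and $\kappa$ satisfy $1-y=\lambda y^2+\lambda\kappa$. Assume that
\[
\theta:=\frac{\lambda\max_um_u}{1+\lambda y}<1,
\]
and put $g_u=\lambda(\kappa_u-\kappa)/(1+\lambda y)$. Then there are $\omega_u\in[1-\theta,1]$ such that
\begin{equation}\label{compeq}
\sum_{u\in V}(y-m_u)=\sum_{u\in V}\omega_ug_u .
\end{equation}
Furthermore, $\sum_u|m_u-y|\le(1-\theta)^{-1}\sum_u|g_u|$.
\end{lemma}

\begin{proof}
Let $d_u=y-m_u$, and let $\Theta$ be the diagonal matrix with entries $\lambda m_u/(1+\lambda y)\in[0,\theta]$. Subtracting the equation for $y$ from (\ref{dyson}) gives $(I+\Theta\hat A)d=g$. The $\ell^1$ operator norm of $\Theta\hat A$ is at most $\theta$, which proves the last claim.

The continuous map $\omega\mapsto\one-\hat A\Theta\omega$ sends $[0,1]^V$ into $[1-\theta,1]^V$. Let $\omega$ be a fixed point. Then $\omega^\top(I+\Theta\hat A)=\one^\top$, so $\one^\top d=\omega^\top g$.
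\end{proof}

For $\kappa=0$ we denote the positive solution $y$ by $m=m(\lambda)$, and we put $p=p(\lambda)=1-m$. Thus
\begin{equation}\label{mp}
p=\lambda m^2,\qquad 1+\lambda m=\frac1m,\qquad\lambda p'(\lambda)=\frac{p(1-p)}{1+p}=m^2\sum_{r\ge1}p^{2r-1}.
\end{equation}

\subsection{The size of the matching}

All zeros of $Z_A$ are real and negative \cite{HL}. So $|M|$ is distributed as a sum of independent Bernoulli variables. Such a distribution is log-concave, and by Darroch's theorem \cite{Dar} each of its modes is within distance $1$ of the mean. To study HD for given $n$ and $k$ we choose
\begin{equation}\label{lam}
\lambda=\frac{nk}{(n-k+1)^2}.
\end{equation}
Then HD says that $\Pb(|M|=k)\ge\Pb(|M|=k-1)$. Hence
\begin{equation}\label{darroch}
\mu_A\ge k-1\ \text{ if HD holds},\qquad\mu_A\le k\ \text{ if HD fails or is an equality}.
\end{equation}
The function $\lambda y^2+y-1$ changes sign between $\frac{n-k}n$ and $\frac{n-k+1}n$. So
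\begin{equation}\label{np}
k-1<np<k .
\end{equation}
We also need the following local form of the Edgeworth expansion.

\begin{lemma}\label{edge}
Let $S$ be a sum of independent Bernoulli variables, with mean $\mu$, variance $s$ and third cumulant $\tau$. If $s\to\infty$ and $k-\mu=O(1)$, then
\[
\Pb(S=k)-\Pb(S=k-1)=\frac1{\sqrt{2\pi}\,s^{3/2}}\Big(\mu-k+\frac12-\frac{\tau}{2s}+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Let $d=\mu-k+\frac12$ and $\chi(t)=\E e^{it(S-\mu)}$. By Fourier inversion the left-hand side is
\[
\frac1\pi\int_{-\pi}^{\pi}\sin\frac t2\;\mathrm{Im}\big(e^{idt}\chi(t)\big)\,dt .
\]
Since $|\chi(t)|\le\exp(-2s\sin^2\frac t2)$, the range $|t|>s^{-2/5}$ contributes $O(s^{-2})$. In the remaining range $\log\chi(t)=-st^2/2-i\tau t^3/6+O(st^4)$, and $|\tau|\le s$. So there
\[
\mathrm{Im}\big(e^{idt}\chi(t)\big)=e^{-st^2/2}\Big(d\,t-\frac{\tau t^3}6+O(t^2+st^4+s^2t^6)\Big).
\]
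The first two terms give the stated main term, and all errors integrate to $O(s^{-2})$.
\end{proof}

\section{The Holens--\DJ okovi\'c inequality for large $n$}

We first prove HD in a ball around $J_n$ whose radius does not depend on $n$.

\begin{lemma}\label{near}
For every $\varepsilon>0$ there is $\beta>0$ such that HD is strict whenever $k\le(1-\varepsilon)n$ and $0<\|B\|\le\beta$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{sigB}
|\sigma_i(B)|\le2(4\|B\|)^i .
\end{equation}
Let $y_v=2e^{\sqrt{-1}\varphi_v}$ for $v\in C$, where the $\varphi_v$ are independent with density $(1+\cos\varphi)/2\pi$. Then $\E y_v=1$ and $\E y_v^r=0$ for $r\ge2$. Hence, for complex $t$,
\[
W(t):=\sum_i\sigma_i(B)t^i=\E\prod_{u\in R}\big(1+t(By)_u\big).
\]
Put $z=y-\one$. We have $By=Bz$, the entries of $Bz$ sum to zero, and $|1+\zeta|\le\exp(\mathrm{Re}\,\zeta+|\zeta|^2/2)$ for complex $\zeta$. For $|t|=1/(4\|B\|)$ this and Jensen's inequality give
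\[
|W(t)|\le\E\exp\frac{\|Bz\|^2}{32\|B\|^2}\le\max_{b}\ \E\exp\frac{|b^\top z|^2}{32},
\]
where $b$ runs over real unit vectors. By Hoeffding's lemma the real and the imaginary part of $b^\top z$ are subgaussian with variance parameter $4$. Such a variable $U$ satisfies $\E e^{U^2/16}\le\sqrt2$. By the Cauchy--Schwarz inequality $|W(t)|\le\sqrt2$, and Cauchy's estimate gives (\ref{sigB}).

Write $(n)_i=n(n-1)\cdots(n-i+1)$. Expanding $\sigma_k(J_n+B)$ in powers of $B$ we get
\[
\pi_k:=\frac{\sigma_k(A)}{\sigma_k(J_n)}=\sum_{i=0}^k\frac{n^i(k)_i}{(n)_i^2}\,\sigma_i(B).
\]
Here $\sigma_1(B)=0$, and $\sigma_2(B)=\|B\|^2/2$ by (\ref{sig2}). Also $(k)_i-(k-1)_i=i(k-1)_{i-1}$, and $(n)_i\ge(\varepsilon n)^i$ for $i\le k$. Therefore
\[
\pi_k-\pi_{k-1}\ge\frac{k-1}{n^2}\Big(\|B\|^2-\sum_{i\ge3}2i\,\big(4\varepsilon^{-2}\|B\|\big)^i\Big).
\]
This is positive for small $\|B\|>0$, and $\pi_k>\pi_{k-1}$ is the strict form of HD.
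\end{proof}

Next we show that the numbers $\kappa_u$ are asymptotically smallest for $J_n$. Denote by $b_u$ the row or column of $B$ indexed by $u\in V$, and let $x^+=\max(x,0)$.

\begin{lemma}\label{cycles}
Let $n\to\infty$, and let $\lambda$ stay in a compact subset of $(0,\infty)$. Assume that $\|A\|=O(1)$ and $\sum_u|m_u-m|=O(1)$. Then
\[
\sum_{u\in V}\Big(\frac{\lambda p'(\lambda)}{n}+c_\lambda\|b_u\|^2-\kappa_u\Big)^+\to0 .
\]
\end{lemma}

\begin{proof}
Fix an integer $L$ and a small $\gamma>0$. The implied constants below may depend on $L$, but not on $\gamma$ or $n$. Let $U$ be the set of vertices all of whose edges have weight at most $\gamma$. Then $|V\setminus U|=O(\gamma^{-2})$. If $v\in U\setminus S$ and $|S|\le2L$, then (\ref{cav}), (\ref{infl}) and the hypothesis give $1/m_v^S=1+\lambda m+O(\gamma)$. Hence
\begin{equation}\label{psi}
\psi(S)=m^{|S|}+O(\gamma)\qquad\text{for }S\subseteq U,\ |S|\le2L .
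\end{equation}
Use (\ref{cov}) to write $\kappa_u=\sum_{r\ge1}\kappa_{u,r}$, where $\kappa_{u,r}\ge0$ is the contribution of the paths of length $2r-1$. We denote by $e_u$ nonnegative errors, which may change from line to line, such that $\sum_ue_u=O(\gamma+\gamma^{-2}n^{-1})$.

First let $r=1$. With $v$ running over the side opposite to $u$,
\[
\kappa_{u,1}=\sum_v\lambda\psi(\{u,v\})^2\Big(\big(a_{uv}-\tfrac1n\big)^2+\frac{2a_{uv}}n-\frac1{n^2}\Big).
\]
The factor $\lambda\psi(\{u,v\})^2$ always lies in $[c_\lambda,\lambda]$. By (\ref{psi}) it equals $m^2p+O(\gamma)$ if $u,v\in U$. Since $\sum_v(2a_{uv}/n-1/n^2)=1/n$, we get
\begin{equation}\label{k1}
\kappa_{u,1}\ge c_\lambda\|b_u\|^2+\frac{m^2p}{n}-e_u .
\end{equation}

Now let $2\le r\le L$. By (\ref{psi}), $\kappa_{u,r}\ge(m^2p^{2r-1}-O(\gamma))\,t_u$, where $t_u$ is the total weight of the closed walks of length $2r$ from $u$ which stay in $U$ and have $2r$ distinct vertices. Let $H$ be obtained from $\hat A$ by replacing the rows and columns outside $U$ by zeros. A closed walk with a repeated vertex splits at that vertex into two closed walks of positive even length. So
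\[
\sum_u\big((H^{2r})_{uu}-t_u\big)\le(2r)^2\max_{1\le i<r}\sum_v(H^{2i})_{vv}(H^{2r-2i})_{vv}=O(\gamma),
\]
because $(H^{2i})_{vv}\le\gamma$ and $\mathrm{tr}\,H^{2r-2i}\le2\|A\|^2$.

Let $h_u$ be the sum of the entries in row $u$ of $H^r$. This row has at most $n$ nonzero entries, so
\[
(H^{2r})_{uu}\ge\frac{h_u^2}n\ge\frac{1-2(1-h_u)}{n}.
\]
The number $1-h_u$ is the probability that the random walk with transition matrix $\hat A$, started at $u$, meets $V\setminus U$ at one of the times $0,\dots,r$. As $\hat A$ is doubly stochastic, $\sum_u(1-h_u)\le(r+1)|V\setminus U|$. Altogether,
\begin{equation}\label{kr}
\kappa_{u,r}\ge\frac{m^2p^{2r-1}}{n}-e_u .
\end{equation}

Add (\ref{k1}) and (\ref{kr}) for $r\le L$, and use (\ref{mp}). The sum in the lemma is at most
$2m^2\sum_{r>L}p^{2r-1}+O(\gamma+\gamma^{-2}n^{-1})$.
Let $n\to\infty$, then $\gamma\to0$, and then $L\to\infty$.
\end{proof}

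\begin{theo}\label{main}
There is a constant $n_0$, and for every $\varepsilon>0$ a constant $a(\varepsilon)>0$, such that HD holds in each of the following cases, with equality only for $A=J_n$.
\begin{enumerate}
\item $n\ge n_0$ and $k\le0.64n$.
\item $k\le(1-\varepsilon)n$, and all entries of $A$ are at most $a(\varepsilon)$.
\end{enumerate}
\end{theo}

\begin{proof}
Assume the contrary. Then there is a sequence of triples $(n,k,A)$ with $n\to\infty$ and $A\ne J_n$, for which HD fails or is an equality. In the first case $k\le0.64n$. In the second case $k\le(1-\varepsilon)n$ and the largest entry of $A$ tends to $0$. By Corollary \ref{hdsmall}, $k>\frac n6$. So $\lambda$, given by (\ref{lam}), stays in a compact subset of $(0,\infty)$. We will show that $\|B\|\to0$, which contradicts Lemma \ref{near}.

We first check that Lemma \ref{comp} applies with $y=m$ and $\kappa=0$, and that $\theta=\lambda m\max_um_u$ is bounded away from $1$. In the first case let $x=\lambda m=p/(1-p)$. Then $x\le\frac{16}9$ by (\ref{np}), and $\lambda=x(1+x)$. By (\ref{mmax}),
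\[
\theta\le\frac{x+x^2+x^3}{1+2x+2x^2}.
\]
The right-hand side is less than $1$ on $[0,\frac{16}9]$, since $x^3<1+x+x^2$ there.

In the second case let $m_+$ and $m_-$ be the largest and the smallest $m_u$. By (\ref{kappa}) and (\ref{dyson}),
\[
m_+(1+\lambda m_-)\le1\le m_-(1+\lambda m_+)+o(1).
\]
Hence $m_+-m_-\to0$, and then $m_+=m+o(1)$. So $\theta=p+o(1)\le1-\varepsilon+o(1)$.

Lemma \ref{comp} now gives
\begin{equation}\label{first}
2(\mu_A-np)=\lambda m\sum_u\omega_u\kappa_u\ge0 .
\end{equation}
By (\ref{darroch}) and (\ref{np}) the left-hand side is at most $2$. Thus $\sum_u\kappa_u=O(1)$. Using (\ref{kappa}) and the last claim of Lemma \ref{comp}, we obtain
\begin{equation}\label{bounded}
\mu_A-k=O(1),\qquad\|A\|=O(1),\qquad\sum_u|m_u-m|=O(1).
\end{equation}
The same holds for $J_n$, for which HD is an equality.

Next we find the variance $s_A$ and the third cumulant $\tau_A$ of $|M|$ to first order. Write $Z_A(z)=\prod_{i=1}^n(1+\zeta_iz)$ with $\zeta_i>0$, and let
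\[
f_n(z)=\frac{zZ_A'(z)}{nZ_A(z)}=\frac1n\sum_{i=1}^n\frac{\zeta_iz}{1+\zeta_iz}.
\]
Then $|f_n|\le1$ for $\mathrm{Re}\,z>0$. If $\lambda$ is replaced by any $z\in(0,1)$, the condition $\theta<1$ is automatic and (\ref{first}) still holds. With the upper bound in (\ref{kappa}) it gives
\[
0\le f_n(z)-p(z)\le\frac1{2n}\sum_u\max_va_{uv}\le\frac{\|A\|}{\sqrt n}\to0 .
\]
By Vitali's theorem, $f_n$ and its derivatives converge to $p$ and its derivatives, locally uniformly in $\mathrm{Re}\,z>0$. Hence
\begin{equation}\label{cumul}
\frac{s_A}{n}=\lambda p'(\lambda)+o(1),\qquad\frac{\tau_A}{n}=\Big(\lambda\frac{d}{d\lambda}\Big)^2p(\lambda)+o(1),
\end{equation}
and the same holds for $J_n$. Apply Lemma \ref{edge} to both matrices. The difference $\Pb(|M|=k)-\Pb(|M|=k-1)$ is nonpositive for $A$ and zero for $J_n$. By (\ref{cumul}) the two ratios $\tau/s$ agree up to $o(1)$. We conclude that
\begin{equation}\label{upper}
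\mu_A-\mu_{J_n}\le o(1).
\end{equation}

Finally, let $y$ and $\kappa$ be the common values of $m_u$ and $\kappa_u$ for $J_n$. By (\ref{dyson}) they satisfy the equation in Lemma \ref{comp}. By (\ref{bounded}), $y=m+O(1/n)$, so the corresponding $\theta$ for $A$ is again bounded away from $1$. The numbers of uncovered rows and of uncovered columns both equal $n-|M|$. Therefore
\[
\kappa=\frac{s_{J_n}}{n^2}=\frac{\lambda p'(\lambda)+o(1)}{n}.
\]
Lemmas \ref{comp} and \ref{cycles} yield
\[
2(\mu_A-\mu_{J_n})=\frac{\lambda}{1+\lambda y}\sum_u\omega_u(\kappa_u-\kappa)\ge\frac{2\lambda(1-\theta)c_\lambda}{1+\lambda y}\,\|B\|^2-o(1).
\]
Together with (\ref{upper}) this shows that $\|B\|\to0$.
\end{proof}

\begin{corol}
Let $G$ be an $r$-regular bipartite multigraph on $2n$ vertices, and let $N_j$ be the number of its $j$-matchings. Then
\[
kn\,N_k\ge r(n-k+1)^2N_{k-1}
\]
if $k\le\frac n6+2$, or if $n\ge n_0$ and $k\le0.64n$. If $G$ is simple and $r\ge1/a(\varepsilon)$, the inequality holds for all $k\le(1-\varepsilon)n$.
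\end{corol}

\section{Counterexamples for $k$ close to $n$}

By Theorem \ref{main}, counterexamples with $k/n$ bounded away from $1$ must have some large entries. Let $N=\lfloor n/34\rfloor\ge1$, and let $E$ denote an all-one matrix of the appropriate size. Define
\begin{equation}\label{example}
A=\begin{pmatrix}\frac23I_{3N}&0&\frac1{48N}E\\[2pt]0&0&\frac1{16N}E\\[2pt]\frac1{48N}E&\frac1{16N}E&0\end{pmatrix}\oplus I_{n-34N},
\end{equation}
where the three diagonal blocks have orders $3N$, $15N$ and $16N$. This matrix is symmetric and doubly stochastic.

\begin{theo}\label{fail}
There is a constant $K$ such that the matrix (\ref{example}) violates HD for every $k$ with $0.97n\le k\le n-K$.
\end{theo}

\begin{proof}
Otherwise HD holds for (\ref{example}) along a sequence with $k\ge0.97n$ and $n-k\to\infty$. Let $\lambda$ be given by (\ref{lam}). By (\ref{np}), $nm\to\infty$ and $m\le0.03+o(1)$. By symmetry, $m_u$ takes a single value $m_i$ on the rows and columns of the $i$-th block, for $i=1,2,3$. By (\ref{darroch}) and (\ref{np}),
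\[
N(3m_1+15m_2+16m_3)\le n-\mu_A\le nm+1 .
\]
Pass to a subsequence along which $m_1/m$, $m_2/m$, $m_3/m$ tend to $x$, $y$, $z$, and $m$ tends to $t\in[0,0.03]$. Then
\begin{equation}\label{total}
3x+15y+16z\le34 .
\end{equation}

Let $uu'$ be an edge of weight $\frac23$. By (\ref{cav}) and (\ref{infl}),
\begin{align*}
\frac1{m_2}&=1+\lambda m_3+O\Big(\frac\lambda n\Big),&
\frac1{m_3}&=1+\lambda\frac{m_1+15m_2}{16}+O\Big(\frac\lambda n\Big),\\
\frac1{m_{u'}^{\{u\}}}&=1+\frac{\lambda m_3}3+O\Big(\frac\lambda n\Big),&
\frac1{m_1}&=1+\frac{\lambda m_3}3+\frac{2\lambda}3m_{u'}^{\{u\}}+O\Big(\frac\lambda n\Big).
\end{align*}
Multiply these equations by $m$. Since $\lambda m^2=1-m$ and $\lambda m/n\to0$, in the limit $z>0$ and
\begin{equation}\label{limit}
y=\frac1{t+(1-t)z},\qquad x=\frac{w}{w^2+\frac23(1-t)},\qquad\frac1z=t+(1-t)\frac{x+15y}{16},
\end{equation}
where $w=t+\frac13(1-t)z$. As $(1-t)zy=1-ty$, the last equation becomes
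\begin{equation}\label{balance}
(1-t)zx+t(16z-15y)=1 .
\end{equation}

Regard $w$, $x$ and $y$ as functions of $z$. The left-hand side of (\ref{balance}) increases with $z$, because $y$ decreases and
\[
(1-t)zx=3\Big(1-\frac tw\Big)\frac{w^2}{w^2+\frac23(1-t)} .
\]
At $z=\frac43$ we have
\[
x=\frac{9(4+5t)}{70-14t+25t^2}\ge\frac{18}{35},\qquad y\ge\frac34,
\]
and the left-hand side of (\ref{balance}) is at most
\[
\frac{12(4+t)}{70-14t}+\frac{121}{12}\,t\le0.6951+0.3025<1 .
\]
Hence $z>\frac43$, and so $y\ge1/z$.

If $z\ge\frac32$, then $3x+15y+16z>16z+15/z\ge34$. If $z<\frac32$, then $w^2<\frac23(1-t)$, and in this range $x$ increases with $z$. So
\[
3x+15y+16z\ge\frac{54}{35}+\frac{45}4+\frac{64}3>34.1 .
\]
Both cases contradict (\ref{total}).
\end{proof}

\end{document}
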